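\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}

\newcommand{\qed}{\hfill $\Box$}
\newcommand{\pf}{\noindent {\bf Proof.} }

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title{A short proof of the rainbow perfect matching theorem for 4-uniform hypergraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Lu, Wang, and Yu proved that, for large $n$ divisible by $4$, any $n/4$ four-uniform hypergraphs on $[n]$ with minimum vertex degree greater than $\binom{n-1}{3}-\binom{3n/4}{3}$ admit a rainbow matching. We give a short proof whose only outside tools are linear programming duality and the Azuma--Hoeffding inequality. A count of $64$ sums replaces the stability theorem in the original proof, and a random process that removes one edge at a time replaces hypergraph containers and the nibble.
\end{abstract}

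\section{Introduction}

A {\it $k$-graph} $H$ consists of a vertex set $V(H)$ and a family $E(H)$ of $k$-subsets of $V(H)$, called {\it edges}. We write $e(H)=|E(H)|$ and $[n]=\{1,\ldots,n\}$. For $T\subseteq V(H)$, the {\it link} $N_H(T)$ is the hypergraph with edges $e\setminus T$, where $T\subseteq e\in E(H)$, and the {\it degree} $d_H(T)$ is its number of edges. The smallest degree of an $l$-set is denoted by $\delta_l(H)$. A {\it matching} is a family of disjoint edges, and it is {\it perfect} if it covers $V(H)$.

Dirac-type problems ask how large $\delta_l(H)$ must be to force a perfect matching in a large $k$-graph $H$. The answer was found by R\"odl, Ruci\'nski, and Szemer\'edi \cite{RRS} for $l=k-1$, and by Treglown and Zhao \cite{TZ} for $l\ge k/2$. For $l=1$, the case $k=3$ is due to K\"uhn, Osthus, and Treglown \cite{KOT} and to Khan \cite{Kh13}, and the case $k=4$ to Khan \cite{Kh16}. Recently, Han, Lu, Wang, and Yuan \cite{HLWY} settled all remaining cases. They use the nibble and a stability theorem of Cao, Liu, and Zhang \cite{CLZ}, which rests on the solution of Feige's conjecture \cite{Fu,NW} (see \cite{MS} for a short proof of that conjecture).

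A {\it rainbow matching} for hypergraphs $F_1,\ldots,F_t$ consists of disjoint edges $e_1,\ldots,e_t$ with $e_i\in E(F_i)$. Lu, Yu, and Yuan \cite{LYY} extended the vertex degree theorem for 3-graphs to rainbow matchings, and Lu, Wang, and Yu \cite{LWY} did the same for 4-graphs.

\begin{theorem}[Lu, Wang, and Yu]\label{main}
For every sufficiently large $n\equiv 0\pmod 4$, any 4-graphs $F_1,\ldots,F_{n/4}$ on $[n]$ with $\delta_1(F_i)>\binom{n-1}{3}-\binom{3n/4}{3}$ for all $i$ admit a rainbow matching.
\end{theorem}

The bound cannot be lowered, as one sees by letting every $F_i$ consist of the 4-sets that meet $[n/4-1]$. The proof in \cite{LWY} relies on a stability theorem for the Erd\H{o}s matching problem in 3-graphs \cite{GLMY}, the hypergraph container theorem, two rounds of random sampling, and the Pippenger--Spencer theorem. Here we prove Theorem~\ref{main} without any of these. Taking all $F_i$ equal gives Khan's theorem as well.

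As in \cite{LYY,LWY}, we encode the family in one hypergraph. A 5-graph $H$ is {\it $(1,4)$-partite} if its vertices are divided into {\it colors} and {\it points} so that each edge has one color and four points. A set of vertices is {\it balanced} if it has four times as many points as colors, and $H$ is balanced if $V(H)$ is. A {\it non-edge} is a balanced 5-set that is not an edge. Introducing a color $x_i$ with link $F_i$ for each $i$ turns Theorem~\ref{main} into the following statement.

\begin{theorem}\label{general}
Let $n\equiv 0\pmod 4$ be sufficiently large, and let $H$ be a balanced $(1,4)$-partite 5-graph with color set $X$ and point set $[n]$. If
\begin{equation}\label{deg}
d_H(\{x,v\})>\binom{n-1}{3}-\binom{3n/4}{3}\qquad\mbox{for all $x\in X$ and $v\in[n]$},
\end{equation}
then $H$ has a perfect matching.
\end{theorem}

The right side of (\ref{deg}) is $(37/64+o(1))n^3/6$, and its exact value is needed only in Lemma~\ref{small}.

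We keep the division of \cite{LYY,LWY} into an extremal case and an absorbing argument. These two parts, in Sections 2 and 3, are short versions of known arguments. The main simplifications come afterwards. In Section 4, we average over three edges of an optimal fractional matching to show that $H$ has either a perfect fractional matching or a very large independent set. In Section 5, we repeatedly delete a random edge drawn from a perfect fractional matching of what remains, and show that densities barely change. In Section 6, we conclude that either this process leaves a set small enough to be absorbed, or $H$ was extremal from the start.

\section{Hypergraphs close to the extremal example}

Call $H$ {\it $\varepsilon$-extremal} if $[n]$ has a partition into sets $W,U$ such that $\big||W|-n/4\big|\le\varepsilon n$ and at most $\varepsilon n^5$ non-edges meet both $W$ and $U$. This section proves Theorem~\ref{general} for such $H$.

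Up to the constant, our first lemma is a case of a result in \cite{LYY}. The induction on a vertex of large degree follows Bollob\'as, Daykin, and Erd\H{o}s \cite{BDE} and Huang, Loh, and Sudakov \cite{HLS}.

\begin{lemma}\label{small}
Let $H$ be as in Theorem~\ref{general}. Let $T$ be a set of $t\le n/200$ colors and $W$ a set of $n/4-t$ points. Then $H-W$ has a matching of size $t$ that covers $T$.
\end{lemma}

\pf We use induction on $t$, the case $t=0$ being trivial. Fix $x\in T$, and let $G$ be the 4-graph induced by $N_H(x)$ on the $3n/4+t$ points outside $W$. By (\ref{deg}),
\[
\delta_1(G)>\binom{3n/4+t-1}{3}-\binom{3n/4}{3}\ge (t-1)\binom{3n/4}{2}\ge\frac{t-1}{2}\binom n2,
\]
so $e(G)>\frac{3n}{32}(t-1)\binom n2$. Let $v$ be a point of maximum degree in $G$. By induction, some matching $M$ of size $t-1$ covers $T\setminus\{x\}$ and avoids $W\cup\{v\}$.

Suppose that every edge of $G$ contains one of the $4(t-1)$ points covered by $M$. Then $d_G(v)\le 4(t-1)\binom n2$, and hence
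\[
e(G)\le 4(t-1)d_G(v)\le 16(t-1)^2\binom n2.
\]
This is impossible, as $16t<3n/32$. So some edge of $G$, together with $x$, extends $M$. \qed

\medskip

The next lemma is a standard switching argument in the style of Daykin and H\"aggkvist \cite{DH}. A {\it transversal} of disjoint sets $V_0,\ldots,V_4$ is a 5-set with one vertex in each of them.

\begin{lemma}\label{switch}
Let the vertex set of a 5-graph be partitioned into sets $V_0,\ldots,V_4$ of size $s\ge5$. If each vertex lies in fewer than $(s-4)^4/5$ transversals that are not edges, then there is a perfect matching.
\end{lemma}

\pf Partition the vertices into $s$ transversals so that as many as possible are edges, and suppose that a part $e_0$ is not an edge. There are at least $(s-4)^4$ sequences $(e_1,\ldots,e_4)$ of four distinct other parts. Given such a sequence and $i\in\mathbb Z_5$, let $e_i'$ be the transversal whose vertex in $V_j$ is taken from $e_{i+j}$, for each $j\in\mathbb Z_5$.

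For fixed $i$, the set $e_i'$ always contains the same vertex of $e_0$, and it determines the sequence. So $e_i'$ fails to be an edge for fewer than $(s-4)^4/5$ sequences. Hence, for some sequence, all of $e_0',\ldots,e_4'$ are edges. Using them in place of $e_0,\ldots,e_4$ gives a better partition, a contradiction. \qed

\begin{lemma}\label{close}
If $H$ is as in Theorem~\ref{general} and is $10^{-8}$-extremal, then $H$ has a perfect matching.
\end{lemma}

\pf Let $W,U$ be the given partition, and put $\alpha=10^{-4}$. Call a vertex {\it bad} if it lies in more than $\alpha n^4$ non-edges that meet both $W$ and $U$. At most $5\alpha n$ vertices are bad. Let $t=\lceil 6\alpha n\rceil$, and choose a set $W_0\subseteq W$ of $n/4-t$ points, none of them bad. By Lemma~\ref{small}, some matching of size $t$ covers all bad colors and avoids $W_0$.

We extend this matching greedily to cover the bad points. Its size will never exceed $12\alpha n$. Given an uncovered bad point $v$, take any uncovered color $x$. The link of $\{x,v\}$ has at least $(37/64-o(1))n^3/6$ triples. Of these, at most $(10/64+o(1))n^3/6$ have two or more points in $W_0$, and at most $48\alpha n\binom n2<0.02\,n^3/6$ contain a covered point. So we can add an edge that contains $x$ and $v$ and has at most one point in $W_0$.

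Let $M$ be the resulting matching, and put $s=n/4-|M|\ge 0.24n$. At most $|M|-t$ points of $W_0$ are covered, so at least $s$ are uncovered. Also $U$ has more than $s$ uncovered points. We may therefore partition the uncovered vertices into sets $V_0,\ldots,V_4$ of size $s$ with $V_0\subseteq X$, $V_1\subseteq W_0$, and $V_2\subseteq U$. Every transversal meets both $W$ and $U$, and no uncovered vertex is bad. Since $\alpha n^4<(s-4)^4/5$, Lemma~\ref{switch} extends $M$ to a perfect matching. \qed

\section{Absorbing matching}

We use the absorbing method of \cite{RRS}, with the absorbers of H\`an, Person, and Schacht \cite{HPS} in the colored form found in \cite{LYY,LWY}. Only $n^{1/4}$ points will have to be absorbed, so we need very few absorbers, and randomly chosen ones are already disjoint. Here and in Section 5 we apply the following inequality (see \cite{AS}).

\begin{lemma}[Azuma--Hoeffding]\label{azuma}
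If $Z_0,\ldots,Z_m$ is a martingale with $|Z_i-Z_{i-1}|\le c_i$ for all $i$, then for every $\lambda>0$,
\[
\mathbb P(|Z_m-Z_0|\ge\lambda)\le 2\exp\Big(-\frac{\lambda^2}{2\sum_i c_i^2}\Big).
\]
\end{lemma}

\begin{lemma}\label{absorbing}
Let $H$ be as in Theorem~\ref{general}. There is a matching $M_0$ with $|M_0|\le 4n^{1/3}$ such that $H[V(M_0)\cup R]$ has a perfect matching for every balanced set $R\subseteq V(H)\setminus V(M_0)$ with at most $n^{1/4}$ points.
\end{lemma}

\pf Let $S=\{x,u_1,\ldots,u_4\}$ be a balanced 5-set with color $x$. A quadruple of edges {\it absorbs} $S$ if its edges are disjoint from each other and from $S$, and their union with $S$ has a perfect matching.

There are $\Omega(n^4)$ edges $\{x,v_1,\ldots,v_4\}$ that avoid $u_1,\ldots,u_4$. Fix one. For $j=1,\ldots,4$ in turn, choose a 4-set $T_j$, disjoint from $S$ and from all previous choices, such that $T_j\cup\{u_j\}$ and $T_j\cup\{v_j\}$ are both edges. For every color $y$, the links of $\{y,u_j\}$ and $\{y,v_j\}$ share at least $(10/64-o(1))n^3/6$ triples, so there are $\Omega(n^4)$ choices for $T_j$. The edges $T_j\cup\{v_j\}$ absorb $S$, since they can be replaced by $\{x,v_1,\ldots,v_4\}$ and the edges $T_j\cup\{u_j\}$. Each quadruple arises at most $4^4$ times, so $\Omega(n^{20})$ quadruples absorb $S$. Thus four independent uniformly random edges absorb $S$ with probability at least an absolute constant $c>0$.

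Take $K=\lfloor n^{1/3}\rfloor$ such random quadruples independently. As $e(H)=\Omega(n^5)$ and all vertex degrees are $O(n^4)$, two random edges meet with probability $O(1/n)$. So the $4K$ edges are pairwise disjoint with probability $1-O(K^2/n)=1-o(1)$. By Lemma~\ref{azuma}, with probability at least $1-2n^5e^{-c^2K/8}=1-o(1)$, every balanced 5-set is absorbed by at least $cK/2\ge n^{1/4}$ of the quadruples. Fix an outcome with both properties, and let $M_0$ consist of its edges. Given $R$, split it into balanced 5-sets and absorb each with a different quadruple. \qed

\section{Fractional perfect matchings}

A {\it fractional matching} of $H$ is a function $f:E(H)\to\mathbb R_{\ge0}$ with $\sum_{e\ni u}f(e)\le1$ for every vertex $u$. If equality holds, then $u$ is {\it saturated}, and $f$ is {\it perfect} if all vertices are saturated. Linear programming duality, with complementary slackness (see \cite{Sch}), gives a fractional matching $f$ and weights $w:V(H)\to\mathbb R_{\ge0}$ such that
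\begin{itemize}
\item[(a)] $\sum_{u\in e}w(u)\ge1$ for every edge $e$, with equality if $f(e)>0$;
\item[(b)] $w(u)=0$ for every unsaturated vertex $u$.
\end{itemize}

Alon, Frankl, Huang, R\"odl, Ruci\'nski, and Sudakov \cite{AFHRRS} observed that the link of the lightest vertices is controlled by a tail probability for a sum of independent random weights. This idea is combined with (b) and a stability theorem from \cite{CLZ} in \cite{HLWY2}. Our observation is that $f$ groups the weights into quadruples of sum at most $1$, so that both the tail bound and its stability follow from a finite count.

The bound $37$ below is a special case of an inequality of Samuels \cite{Sa}, and its equality case is contained in \cite{CLZ}. Khan's proof \cite{Kh16} also examines $4\times4\times4$ links with $37$ edges. With weights available, a few lines suffice. A {\it unit vector} has one coordinate $1$ and all others $0$.

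\begin{lemma}\label{count}
Let $a,b,c\in\mathbb R_{\ge0}^4$ each have coordinate sum at most $1$. Then at most $36$ of the $64$ sums $a_i+b_j+c_k$ are at least $1$, unless $a,b,c$ are all unit vectors, in which case exactly $37$ are.
\end{lemma}

\pf Index the coordinates by $\mathbb Z_4$, and call $(i,j,k)$ {\it light} if $a_i+b_j+c_k<1$. Three unit vectors have exactly $27$ light triples. We assume that $a,b,c$ are not all unit vectors and find $28$ light triples. Let $z_a,z_b,z_c$ be the numbers of zero coordinates, where $z_a\ge z_b\ge z_c$ without loss of generality.

The sixteen sets $\{(i,i+s,i+t):i\in\mathbb Z_4\}$, for $s,t\in\mathbb Z_4$, partition $\mathbb Z_4^3$. The four sums in one such set add up to at most $3$. So the set contains either two light triples or a triple with $a_i=b_j=c_k=0$, which is itself light. Hence there are at least $32-z_az_bz_c$ light triples. We may thus assume $z_az_bz_c\ge5$, which forces $z_b\ge2$ and $z_c\ge1$.

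A vector that is not a unit vector has all coordinates less than $1$. So a triple with two zero entries is light whenever its third entry comes from such a vector. Three cases remain.
\begin{itemize}
\item $z_b\ge3$. Then some vector is not a unit vector while the other two have at least three zeros each. This gives $3\cdot3\cdot4=36$ light triples.
\item $z_a\ge3$ and $z_b=2$. Then neither $b$ nor $c$ is a unit vector. There are at least $3(16-2\cdot3)=30$ triples with $a_i=0$ and $b_jc_k=0$, and all are light.
\item $z_a=z_b=2$. Then $z_c=2$, and the $32$ triples with at least two zero entries are light. \qed
\end{itemize}

A set of vertices is {\it independent} if it contains no edge.

\begin{lemma}\label{frac}
Let $\delta\ge0$, and let $H$ be a balanced $(1,4)$-partite 5-graph with $p$ points such that $d_H(\{x,v\})\ge(37/64-\delta)p^3/6$ for every color $x$ and point $v$. If $H$ has no perfect fractional matching, then it has an independent set with at least $(1-64\delta)p/4$ colors and at least $(1-64\delta)3p/4$ points.
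\end{lemma}

\pf Take $f$ and $w$ satisfying (a) and (b). As $f$ is not perfect, we have $\sum_ef(e)<p/4$, so some color $x$ and some point $v$ are unsaturated. Then $w(x)=w(v)=0$, and every triple in the link of $\{x,v\}$ has weight at least $1$. Hence three independent uniformly random points have total weight at least $1$ with probability at least $37/64-\delta$.

Define a random vector $a\in\mathbb R_{\ge0}^4$ as follows. For each edge $e$, with probability $4f(e)/p$, let $a$ list the weights of the four points of $e$. With the remaining probability, let $a=0$. By (a), the coordinates of $a$ sum to at most $1$. By (b), a uniformly random coordinate of $a$ takes a given value $\lambda>0$ with probability
\[
\sum_{u}\sum_{e\ni u}\frac{4f(e)}{p}\cdot\frac14=\sum_u\frac1p,
\]
where $u$ ranges over the points of weight $\lambda$. So this coordinate has the same distribution as the weight of a uniformly random point.

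Let $\theta$ be the probability that $a$ is a unit vector. Applying Lemma~\ref{count} to three independent copies of $a$, we obtain
\[
\frac{37}{64}-\delta\le\frac{36+\theta^3}{64}.
\]
Thus $\theta\ge\theta^3\ge1-64\delta$.

The set $Z$ of vertices of weight zero is independent by (a). If an edge $e$ with $f(e)>0$ yields a unit vector, then three of its points lie in $Z$, and so does its color, by the equality in (a). The values of $f$ on these edges sum to $\theta p/4$. Since $f$ is a fractional matching, $Z$ has at least $\theta p/4$ colors and at least $3\theta p/4$ points. \qed

\section{Random rounding}

In \cite{AFHRRS,HLWY,LWY}, many fractional matchings are combined into a sparse, almost regular subgraph, to which a nibble theorem is applied. We use a random greedy process instead, and compute a new fractional matching at every step. All remaining vertices are then exactly equally likely to be removed next, which makes every density nearly a martingale. No condition on pair degrees is needed.

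\begin{lemma}\label{round}
Let $n$ be sufficiently large, and let $H$ be a balanced $(1,4)$-partite 5-graph with $n$ points. Let $\mathcal G$ be a collection of at most $n^3$ hypergraphs on $V(H)$, each of which is an $r$-graph for some $r\in[5]$. Then $H$ has a matching $M$ such that the set $R=V(H)\setminus V(M)$ and its number $p$ of points satisfy the following.
\begin{itemize}
\item[$(i)$] $p\ge n^{1/4}-4$.
\item[$(ii)$] Either $p\le n^{1/4}$, or $H[R]$ has no perfect fractional matching.
\item[$(iii)$] $\big|e(G[R])/p^r-e(G)/n^r\big|\le n^{-1/10}$ for every $r$-graph $G\in\mathcal G$.
\end{itemize}
\end{lemma}

\pf Start with $M=\emptyset$, and let $R$ and $p$ refer to the current matching. As long as $(ii)$ fails, take a perfect fractional matching $f$ of $H[R]$, choose one edge $e$ with probability $4f(e)/p$, and add it to $M$. Each vertex of $R$ lies in $e$ with probability exactly $4/p$. When the process stops, $(i)$ and $(ii)$ hold.

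Fix an $r$-graph $G\in\mathcal G$ and consider one step, conditioned on the past. Put $g=e(G[R])$ and $g'=e(G[R\setminus e])$. Only $O(p^{r-2})$ edges of $G[R]$ meet $e$ in more than one vertex, so
\[
g'=g-\sum_{u\in e}d_{G[R]}(u)+O(p^{r-2}).
\]
Here and below the implied constants are absolute. Since $g=O(p^r)$, it follows that $g'=g+O(p^{r-1})$ and
\[
\mathbb E g'=g\Big(1-\frac{4r}{p}\Big)+O(p^{r-2})=g\Big(1-\frac4p\Big)^r+O(p^{r-2}).
\]
Thus the change $g'/(p-4)^r-g/p^r$ is always $O(1/p)$, and its conditional expectation is $O(1/p^2)$.

After the process stops, let all further changes be zero. The steps take place at the values $p=n,n-4,\ldots$, all larger than $n^{1/4}$, and the sum of $1/p^2$ over these values is $O(n^{-1/4})$. So the conditional expectations of the changes add up to $O(n^{-1/4})$. Subtracting them leaves a martingale to which Lemma~\ref{azuma} applies with $\sum_i c_i^2=O(n^{-1/4})$ and $\lambda=n^{-1/10}/2$. Hence $(iii)$ fails for $G$ with probability at most $2\exp(-\Omega(n^{1/20}))$. A union bound over $\mathcal G$ completes the proof. \qed

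\section{Proof of Theorem~\ref{general}}

Suppose that there are counterexamples $H$ with arbitrarily large $n$. Asymptotic notation refers to a sequence of these, and is uniform over the vertices and hypergraphs considered.

Let $\overline H$ be the 5-graph of non-edges of $H$. Each point lies in $(1+o(1))n^4/24$ balanced 5-sets. Put
\[
U=\Big\{v\in[n]:d_{\overline H}(v)\ge\frac14\cdot\frac{n^4}{24}\Big\}
\qquad\mbox{and}\qquad W=[n]\setminus U,
\]
and let $C$ be the 5-graph of non-edges that meet both $W$ and $U$. We will show that $|U|=(3/4+o(1))n$ and $e(C)=o(n^5)$. Then $H$ is $10^{-8}$-extremal, and Lemma~\ref{close} gives a contradiction.

Let $\mathcal G$ consist of $U$ (viewed as a 1-graph), $C$, and the links $N_{\overline H}(v)$ and $N_{\overline H}(\{x,v\})$ for all $x\in X$ and $v\in[n]$. Take $M_0$ from Lemma~\ref{absorbing}, and apply Lemma~\ref{round} to $H-V(M_0)$ and the restrictions of the members of $\mathcal G$. We obtain a matching $M$ of $H-V(M_0)$ whose uncovered set $R$ is balanced and has $p\to\infty$ points. Since $|M_0|=o(n)$,
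\begin{equation}\label{typical}
\frac{e(G[R])}{p^r}=\frac{e(G)}{n^r}+o(1)\qquad\mbox{for every $r$-graph $G\in\mathcal G$}.
\end{equation}
If $p\le n^{1/4}$, then $M$ and a perfect matching of $H[V(M_0)\cup R]$ form a perfect matching of $H$. So $p>n^{1/4}$, and $H[R]$ has no perfect fractional matching.

By (\ref{deg}) and (\ref{typical}), every color $x\in R$ and point $v\in R$ satisfy
\begin{equation}\label{nondeg}
d_{\overline H[R]}(\{x,v\})\le\Big(\frac{27}{64}+o(1)\Big)\frac{p^3}{6}.
\end{equation}
Hence Lemma~\ref{frac} applies to $H[R]$ with $\delta=o(1)$. It gives an independent set $Z\subseteq R$ that contains all but $o(p)$ colors of $R$ and at least $(3/4-o(1))p$ points. Let $Y$ be the set of points in $Z$, and $Y'$ the set of the other points in $R$.

A color $x\in Z$ and a point $v\in Y$ lie together in $\binom{|Y|-1}{3}$ non-edges inside $Z$. Comparing this with (\ref{nondeg}), we see that $|Y|=(3/4+o(1))p$, and that only $o(p^3)$ non-edges inside $R$ contain $\{x,v\}$ and meet $Y'$. We sum over $x$ and $v$, and add the $o(p^5)$ non-edges inside $R$ whose color is not in $Z$. This shows that
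\begin{equation}\label{cross}
\mbox{only $o(p^5)$ non-edges inside $R$ meet both $Y$ and $Y'$.}
\end{equation}

It remains to compare $Y$ with $U$. Every point of $Y$ lies in at least
\[
|Z\cap X|\binom{|Y|-1}{3}=\Big(\frac{27}{64}+o(1)\Big)\frac{p^4}{24}
\]
non-edges inside $R$, so it belongs to $U$ by (\ref{typical}). By (\ref{cross}), all but $o(p)$ points of $Y'$ lie in at most
\[
\frac p4\binom{|Y'|}{3}+o(p^4)=\Big(\frac{1}{64}+o(1)\Big)\frac{p^4}{24}
\]
non-edges inside $R$, so these points belong to $W$, again by (\ref{typical}). Thus $U\cap R$ and $Y$ differ in $o(p)$ points. It follows that $|U\cap R|=(3/4+o(1))p$ and, by (\ref{cross}), that $e(C[R])=o(p^5)$. Applying (\ref{typical}) to $U$ and $C$ gives $|U|=(3/4+o(1))n$ and $e(C)=o(n^5)$, as required. \qed

\end{document}
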